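\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}

\title[Equivalence of Stein manifolds]{Equivalence of Stein manifolds with isomorphic groups of automorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\C{{\mathbb C}}
\newcommand\g{{\mathfrak g}}
\newcommand\kk{{\mathfrak k}}
\newcommand\Ls{{\mathfrak l}}
\newcommand\VF{{\mathfrak X}}
\newcommand\Oo{{\mathcal O}}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\begin{abstract}
Isaev and Kruzhilin showed that $\C^n$ is determined, among complex manifolds of dimension $n$, by its topological group of automorphisms. We prove that every simply connected Stein manifold with the density property is determined by this group, up to a biholomorphic or antibiholomorphic map, among Stein manifolds of all dimensions. Without simple connectivity it is determined among all doubly transitive complex manifolds. We also treat the volume density property, and we show that a bijection which conjugates automorphisms to automorphisms is biholomorphic or antibiholomorphic, with no continuity assumed.
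\end{abstract}

\maketitle

\section{Introduction}\label{S:Intro}

By theorems of Whittaker \cite{W} and Filipkiewicz \cite{Fi}, a closed manifold can be recovered from its group of homeomorphisms, and a smooth manifold from its group of diffeomorphisms. In complex analysis such results were first obtained for the semigroup of all holomorphic self-maps. Following a question of L.~Rubel, Eremenko \cite{E} proved that this semigroup determines a Riemann surface carrying a nonconstant bounded holomorphic function. Merenkov \cite{M} did the same for bounded domains in $\C^n$, and Buzzard and Merenkov \cite{BM} for $\C^n$ itself. Andrist \cite{A} treated Stein spaces containing a closed complex line, as well as Stein manifolds with the density property; see also \cite{AZ}. These proofs read off the points of the manifold from the constant maps.

The group $\Aut(X)$ of holomorphic automorphisms contains no constant maps, and less is known about it. Isaev and Kruzhilin \cite{IK} proved that an $n$-dimensional manifold $Y$ is biholomorphic to $\C^n$ if $\Aut(Y)$ and $\Aut(\C^n)$ are isomorphic as topological groups. Their proof classifies actions of the unitary group. Algebraic characterizations of affine space are due to Kraft \cite{K} and to Cantat, Regeta and Xie \cite{CRX}.

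The natural setting for a general theorem is the class of Stein manifolds with Varolin's \emph{density property} \cite{V1}. This means that the complete holomorphic vector fields generate a dense Lie subalgebra of the algebra $\VF(X)$ of all holomorphic vector fields. Examples include $\C^n$ for $n\geq2$, semisimple complex Lie groups, smooth Danielewski surfaces and the Koras--Russell threefold \cite{FK}. The definition provides no torus or compact group of symmetries, and we shall use none.

Throughout, manifolds are connected and second countable, and $n=\dim X\geq 2$. Groups of automorphisms carry the compact-open topology, in which they are Polish. We write $G_x$ for the stabilizer of $x$ in $G$.

\begin{theorem}\label{T:Main}
Let $X$ be a Stein manifold with the density property, $G=\Aut(X)$, and let $Y$ be a complex manifold of any dimension. Assume that either

{\rm(I)} $X$ is simply connected and $Y$ is Stein, or

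{\rm(II)} $\Aut(Y)$ acts doubly transitively on $Y$.

\noindent Then for an isomorphism of groups $\varphi:\ G\to\Aut(Y)$ the following are equivalent:

{\rm(a)} there is an (anti-)\,biholomorphic map $\psi:\ X\to Y$ such that $\varphi g=\psi\circ g\circ\psi^{-1}$ for all $g\in G$;

{\rm(b)} $\varphi$ is continuous;

{\rm(c)} for some $x\in X$ the subgroup $\varphi(G_x)$ is not dense.
\end{theorem}

Case (II) applies whenever $Y$ is also a Stein manifold with the density property. Some assumption on $Y$ is needed, since $\Aut(X\times Z)=\Aut(X)$ for a compact curve $Z$ without automorphisms. A Baire measurable isomorphism of Polish groups is continuous, so the conditions can fail only for a nonmeasurable $\varphi$. We have not been able to exclude such $\varphi$, and thus the question about purely abstract isomorphisms raised in \cite{BM} is not answered here. Nor do we know whether simple connectivity is needed in (I).

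Let $\omega$ be a holomorphic volume form on $X$, and $\Aut(X,\omega)$ the group of automorphisms preserving it. The \emph{volume density property} says that the complete divergence free fields generate a dense Lie subalgebra of the algebra of all divergence free fields.

\begin{theorem}\label{T:Vol}
Let $(X,\omega)$ be a Stein manifold with the volume density property, and $G=\Aut(X,\omega)$. If $\varphi$ is an isomorphism of $G$ onto a closed doubly transitive group of automorphisms of a complex manifold $Y$, then {\rm(a), (b), (c)} are equivalent. In {\rm(c)}, density is understood in $\varphi(G)$.
\end{theorem}

The next statement involves no continuity. Call a closed subgroup $G\subset\Aut(X)$ \emph{mobile} if
\begin{enumerate}
\item it is $k$-transitive for every $k$;
\item the generators of its one-parameter subgroups span the real tangent spaces of $X$;
\item the differentials at $x$ of the elements of $G_x$ include $SL(T_xX)$.
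\end{enumerate}
The groups $G$ above are mobile. So is $\Aut(X)$ for every smooth flexible affine variety \cite{AFKKZ}.

\begin{theorem}\label{T:Bij}
Let $G\subset\Aut(X)$ be mobile, and let $\psi$ be a bijection of $X$ onto a complex manifold $Y$. If $\psi\circ g\circ\psi^{-1}$ is holomorphic for every $g\in G$, then $\psi$ is (anti-)\,biholomorphic.
\end{theorem}

In \cite{BM} this is proved for $X=\C^n$, under the assumption that $\psi$ conjugates all holomorphic self-maps. Finally, we bound the dimension of an arbitrary continuous action.

\begin{theorem}\label{T:Act}
Let $X$ be a Stein manifold with the density property, $Y$ a complex manifold, and $\varphi:\ \Aut(X)\to\Aut(Y)$ a continuous homomorphism that is nontrivial on some one-parameter subgroup. Then $\dim Y\geq n$. If $\dim Y=n$, there is an equivariant holomorphic or antiholomorphic covering map $Y\to X$.
\end{theorem}

For $X=\C^n$ this contains the theorem of \cite{IK}.

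Sections~\ref{S:Tr}--\ref{S:Hol} contain the soft part of the argument, including Theorem~\ref{T:Bij}. In Sections~\ref{S:Ext} and~\ref{S:Loc} we pass from $\varphi$ to a homomorphism of Lie algebras and attach a finite subset of $X$ to each point of $Y$. This suffices for Theorems~\ref{T:Vol}, \ref{T:Act} and case (II), which are proved in Section~\ref{S:Dt}. Case (I) is harder, because $\Aut(X)$ acts on many Stein manifolds, for instance on $TX$ and $X\times X$. In Sections~\ref{S:Sup}--\ref{S:End} we show that every such manifold other than $X$ and its conjugate has additional automorphisms.

The bracket computations of Section~\ref{S:Loc} are of the kind introduced by Shanks and Pursell \cite{SP} and developed, for Stein manifolds in particular, by Grabowski \cite{G}. The use of infinite products in Section~\ref{S:Top} is in the tradition of Kallman \cite{Ka}. Finite sets attached to the points of an action appear, for groups of homeomorphisms, in the work of Chen and Mann \cite{CM}.

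\section{Transitivity}\label{S:Tr}

We distinguish the \emph{general case}, where $X$ has the density property, $G=\Aut(X)$ and $\g=\VF(X)$, from the \emph{volume case}, where $G=\Aut(X,\omega)$ and $\g$ consists of the divergence free fields.

A holomorphic vector field is identified with the corresponding real field. A \emph{generator} is the field of a continuous real one-parameter subgroup. Such a field exists and is holomorphic by the Bochner--Montgomery theorem \cite{BoM}. Let $\Ls\subset\g$ be the space of finite sums of generators of $G$, and let $G^0$ be the group generated by their flows.

In the volume case, for a holomorphic $(n-2)$-form $\alpha$ define $D\alpha\in\g$ by $\iota_{D\alpha}\omega=d\alpha$. Then
\begin{equation}\label{E:D}
[\xi,D\alpha]=D(L_\xi\alpha),\qquad \xi\in\g .
\end{equation}
By Cartan's Theorem B, fields of $\g$ can be given arbitrary jets at finitely many points. In the volume case this refers to jets of divergence free fields, and it is achieved by fields $D\alpha$.

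The following facts are due to Varolin \cite{V2}. We recall the proof.

\begin{lemma}\label{L:Tr}
The space $\Ls$ is dense in $\g$, and $G$ is mobile. In the general case every element of $GL(T_xX)$ is the differential of an element of $G_x$.
\end{lemma}

\emph{Proof.}
The closure of $\Ls$ is invariant under the flows of complete fields of $\g$, hence under brackets with these fields. So it contains the Lie algebra they generate, and it equals $\g$.

Therefore the generators span the tangent spaces of the manifold of $k$-tuples of distinct points. The same holds for the bundle of frames of $X$, where in the volume case we take frames of volume 1. These manifolds are connected and all orbits of $G^0$ in them are open. Thus $G^0$ is transitive on them. Lemma~\ref{L:Tr} is proved.

\section{Topology}\label{S:Top}

\begin{lemma}\label{L:Top}
Let a Polish group $H$ act continuously on a Polish space $M$, and $k$-transitively for every $k$. Let $\tau$ be a second topology that makes the set $M$ a manifold of positive dimension, and suppose that each element of $H$ is $\tau$-continuous. Then the identity map $M\to(M,\tau)$ is continuous.
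\end{lemma}

\emph{Proof.}
The closure of the diagonal in $M\times(M,\tau)$ is $H$-invariant. By double transitivity it is either the diagonal or the whole product.

Suppose it is the whole product. Then every nonempty open subset of $M$ is $\tau$-dense. Choose a $\tau$-convergent sequence of distinct points $x_k$, and nonempty $\tau$-open sets $O_0,O_1$ with disjoint $\tau$-closures. Fix a complete metric $d$ on $H$ and put $h_0=1$.

Given $h_{k-1}$, let $H_k$ be the pointwise stabilizer of $x_1,\dots,x_{k-1}$. It is a Polish group acting transitively on the open complement of these points. By Effros' theorem \cite{Ef}, the set
$$
\{gx_k:\ g\in H_k,\ d(h_{k-1}g,h_{k-1})<2^{-k}\}
$$
is open in $M$, and hence $\tau$-dense. So there is such a $g$ for which $h_k=h_{k-1}g$ sends $x_k$ into $O_{k\bmod 2}$. The elements $h_k$ converge to some $h\in H$, and $hx_k=h_kx_k$ for all $k$. Thus $hx_k$ is not $\tau$-convergent, although $h$ is $\tau$-continuous. This is a contradiction.

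So the diagonal is closed, which implies that $\tau$-compact sets are closed in $M$. Every $\tau$-open set is then an $F_\sigma$ in $M$. By Baire's theorem the identity map has a point of continuity, and by transitivity it is continuous everywhere. Lemma~\ref{L:Top} is proved.

We can now prove that (c) implies (b) in Theorems~\ref{T:Main} and~\ref{T:Vol}. Let $H=\varphi(G)$. The subgroup $G_x$ is maximal, since $G$ is doubly transitive. So if $\varphi(G_x)$ is not dense, it is closed. Then $M=H/\varphi(G_x)$ is a Polish space, which we identify as a set with $X$. By Lemma~\ref{L:Top}, the map $h\mapsto(\varphi^{-1}h)(p)$ from $H$ to $X$ is continuous for each $p\in X$. Hence the graph of $\varphi$ is closed, and $\varphi$ is continuous by the closed graph theorem for Polish groups.

It is clear that (a) implies (c). It remains to prove that (b) implies (a). Note that under (b) the inverse of $\varphi$ is continuous as well, by the open mapping theorem.

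\section{Proof of Theorem~\ref{T:Bij}}\label{S:Hol}

Apply Lemma~\ref{L:Top} to $H=G$, $M=X$ and the topology pulled back from $Y$. It shows that $\psi$ is continuous. By Baire's theorem the image of some compact set has an interior point, and $\psi^{-1}$ is continuous at that point. By transitivity, $\psi$ is a homeomorphism.

Consequently $\psi$ conjugates the flow of a generator $V$ to the flow of a holomorphic field $V^\#$ on $Y$. Let $V_1,\dots,V_{2n}$ be generators forming a real basis at $x$, and put
\begin{equation}\label{E:gt}
g_t=\exp(t_1V_1)\circ\dots\circ\exp(t_{2n}V_{2n}).
\end{equation}
The map $t\mapsto g_t(x)$ is a chart near $x$, and
$$
\psi(g_t(x))=\exp(t_1V_1^\#)\circ\dots\circ\exp(t_{2n}V_{2n}^\#)(\psi(x)).
$$
So $\psi$ is smooth. It has constant rank by transitivity, and being a homeomorphism it is a diffeomorphism.

The complex structure of $Y$, pulled back to $T_xX$, commutes with $SL(T_xX)$. For $n\geq2$ the standard representation of $SL(n,\C)$ is irreducible, and it is not isomorphic to its conjugate because its character is not real. So a real linear map commuting with it is a complex scalar. The pulled back structure is therefore $\pm i$, and the sign is constant by continuity. Theorem~\ref{T:Bij} is proved.

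\section{Extension of $\varphi$ to vector fields}\label{S:Ext}

Let $\varphi:\ G\to\Aut(Y)$ be a continuous homomorphism. For a generator $V$, let $V^\#$ be the generator of $t\mapsto\varphi(\exp tV)$. The next lemma is valid for any closed group $G$ of automorphisms of any complex manifold. Norms are supremum norms with respect to complete Riemannian metrics.

\begin{lemma}\label{L:Est}
Every point of $Y$ has a neighborhood $B$ for which there are a compact set $K\subset X$ and a constant $C$ such that
$$
\|V_1^\#+\dots+V_k^\#\|_B\leq C\,\|V_1+\dots+V_k\|_K
$$
for all $k$ and all generators $V_1,\dots,V_k$.
\end{lemma}

\emph{Proof.}
Work in a chart of $Y$ containing the ball $4B$, where $B$ is the unit ball. There are a compact set $K_0\subset X$ and $\delta>0$ with the following property. If $g\in G$ moves the points of $K_0$ by less than $\delta$, then $\varphi g$ moves the points of $2B$ by at most $1/2$. Let $K$ be the closed $\delta$-neighborhood of $K_0$.

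Put $\xi=\sum V_i$ and $\eta=\sum V_i^\#$, and assume that $\|\xi\|_K\leq\delta/2$. Let
$$
g_m=\exp(V_1/m)\circ\dots\circ\exp(V_k/m).
$$
The iterates $g_m^j$, $0\leq j\leq m$, approximate the flow of $\xi$ at time $j/m$ uniformly on $K_0$. So for large $m$ all the maps $(\varphi g_m)^j$ move the points of $2B$ by at most $1/2$. These maps approximate the local flow $\theta_t$ of $\eta$. Hence $\theta_t$ exists on $2B$ for $0\leq t\leq1$, and $|\theta_t(z)-z|\leq1/2$ there.

By Cauchy's estimate, $\|d\theta_t-\mathrm{id}\|\leq1/2$ on $B$. Since
$$
\theta_1(z)-z=\int_0^1\eta(\theta_t(z))\,dt=\Big(\int_0^1d\theta_t(z)\,dt\Big)\eta(z),
$$
we get $|\eta|\leq1$ on $B$. The lemma follows by multiplying all $V_i$ by a real constant.

Thus $\sum V_i\mapsto\sum V_i^\#$ is well defined on $\Ls$, and it extends to a continuous real linear map
$$
\rho:\ \g\to\VF(Y).
$$
The relation
\begin{equation}\label{E:Eq}
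\rho(g_*\xi)=(\varphi g)_*\rho(\xi),\qquad g\in G,
\end{equation}
holds for generators, and hence on $\g$. Differentiating it along $g=\exp tV$, we see that $\rho[V,\xi]=[\rho V,\rho\xi]$. By density, $\rho$ is a homomorphism of real Lie algebras.

If $\varphi$ is a homeomorphism onto a closed subgroup, then Lemma~\ref{L:Est} applies to $\varphi^{-1}$ too. The resulting estimates pass to the limit and show that $\rho$ is injective.

\section{Localization}\label{S:Loc}

In this section $\rho:\ \g\to\VF(Y)$ is any continuous homomorphism of real Lie algebras. For $y\in Y$ put
$$
\kk(y)=\{\xi\in\g:\ \rho(\xi)(y)=0\}.
$$
The \emph{support} $S(y)\subset X$ is the set of common zeros of $\kk(y)$. Evaluation at any $m$ points of $S(y)$ maps $\g/\kk(y)$ onto a space of real dimension $2nm$. Hence $S(y)$ is finite and
\begin{equation}\label{E:Dim}
2n\,|S(y)|\leq\dim_{\mathbb R}\g/\kk(y)\leq2\dim Y .
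\end{equation}

\begin{lemma}\label{L:Loc}
In the general case, $\kk(y)$ contains all fields that vanish to sufficiently high order on $S(y)$, and $S(y)\neq\emptyset$ if $\rho\neq0$. In the volume case, $S(y)\neq\emptyset$ if $\rho$ is injective.
\end{lemma}

\emph{Proof.}
Let $\kk_j$ consist of those $\xi\in\g$ for which $\rho(\xi)$ and $\rho(i\xi)$ have zero $j$-jet at $y$. These are closed complex subspaces of finite codimension, and
$$
[\kk_{j+1},\g]\subset\kk_j,\qquad[\kk(y),\kk_j]\subset\kk_j,\qquad\bigcap_j\kk_j=\ker\rho\cap i\ker\rho .
$$
Fix $j$, and let $c$ be the complex codimension of $\kk_{j+1}$.

We use two remarks about a closed $\Oo(X)$-module $M$ of holomorphic sections of a tensor bundle. Let $Z(M)$ be the set of points where $M$ does not span the fiber.

First, by Cartan's closure theorem \cite{GR}, $M$ contains every section whose germs lie in the sheaf generated by $M$. So if $Z(M)$ is finite, then $M$ contains all sections vanishing to high order on $Z(M)$.

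Second, if $L_\xi M\subset M$, then expanding in time shows that the local flow of $\xi$ preserves $Z(M)$. So if $Z(M)$ is finite and $M$ is invariant under $\kk(y)$, then $Z(M)\subset S(y)$.

\emph{The general case.} Let $M_j=\{\eta:\ \Oo(X)\eta\subset\kk_j\}$. This module is invariant under $\kk(y)$, because $u[\xi,\eta]=[\xi,u\eta]-\xi(u)\eta$. The identity
$$
[\xi,fu\xi]-[f\xi,u\xi]=2u\,\xi(f)\xi
$$
shows that $\xi(f)\xi\in M_j$ whenever $\xi$ and $f\xi$ belong to $\kk_{j+1}$.

Let $Q\subset X$ consist of $2cn+1$ points. Choose $z_1,\dots,z_n\in\Oo(X)$ forming local coordinates at each point of $Q$, and fields $\xi_b$ equal to $\partial/\partial z_b$ on $Q$. For each $b$, the functions $h$ with $h\xi_b,\ z_bh\xi_b\in\kk_{j+1}$ form a space of codimension at most $2c$. They have at most $2c$ common zeros in $Q$. At every other point of $Q$ the module $M_j$ attains the value $\partial/\partial z_b$. So $M_j$ spans the tangent space at some point of $Q$.

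Hence $Z(M_j)$ is finite and lies in $S(y)$. Taking $j=0$ gives the first assertion. If $S(y)=\emptyset$, then $M_j=\g$ for all $j$, and $\rho=0$.

\emph{The volume case, $n\geq3$.} Let $M_j$ be the module of $(n-2)$-forms $\alpha$ with $D(\Oo(X)\alpha)\subset\kk_j$. It is invariant under $\kk(y)$ by (\ref{E:D}). Suppose that $\xi(f)=0$ and $\xi,\ f\xi\in\kk_{j+1}$. Then for every $\alpha$,
$$
D(df\wedge\iota_\xi\alpha)=[f\xi,D\alpha]-[\xi,D(f\alpha)]\in\kk_j,
$$
and so $df\wedge\iota_\xi\alpha\in M_j$.

Let $Q$ consist of $2cn(n-1)+1$ points. Choose $z_1,\dots,z_n$ as before, each of them injective on $Q$. Define $\xi_b\in\g$ by $\iota_{\xi_b}\omega=\bigwedge_{a\neq b}dz_a$. For $a\neq b$, take $f=z_a$ and $\xi=h(z_a)\xi_b$, with $h$ a polynomial. The conditions $\xi,\ f\xi\in\kk_{j+1}$ have codimension at most $2c$. So at all but $2c$ points of $Q$, the module $M_j$ attains every value $dz_I$ with $a\in I$, $b\notin I$ and $|I|=n-2$. Every such multi-index $I$ arises from some pair $(a,b)$.

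Thus $Z(M_j)$ is finite and lies in $S(y)$. If $S(y)=\emptyset$, then $\rho$ vanishes on all fields $D\alpha$.

\emph{The volume case, $n=2$.} Put $\{u,v\}=(Du)(v)$, so that $[Du,Dv]=D\{u,v\}$. Let
$$
A_j=\{u\in\Oo(X):\ D\{u,v\}\in\kk_j\ \text{ for all }v\}.
$$
This closed subspace is invariant under $\kk(y)$. It has finite codimension, since it contains every $u$ with $Du\in\kk_{j+1}$. It is an algebra, since $\{uu',v\}=\{u,u'v\}+\{u',uv\}$.

The kernel $M_j$ of the action of $A_j$ on $\Oo(X)/A_j$ by multiplication is the largest ideal of $\Oo(X)$ contained in $A_j$. It is closed, invariant under $\kk(y)$, and of finite codimension. So $Z(M_j)$ is finite and lies in $S(y)$. If $S(y)=\emptyset$, then $\rho$ vanishes on all fields $D\{u,v\}$, and these are not all zero. Lemma~\ref{L:Loc} is proved.

When $\rho$ comes from $\varphi$, relation (\ref{E:Eq}) gives
\begin{equation}\label{E:S}
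S((\varphi g)(y))=g(S(y)),\qquad g\in G.
\end{equation}

\section{Proofs of Theorems~\ref{T:Vol} and~\ref{T:Act}, and case (II)}\label{S:Dt}

Let $\varphi$ be a continuous isomorphism of $G$ onto a closed doubly transitive group. Then $\rho$ is injective. By Lemma~\ref{L:Loc} and (\ref{E:S}), all supports have the same cardinality $m\geq1$, and every $m$-element subset of $X$ is a support.

The fibers of $S$ form an invariant partition of $Y$, and $S$ is not constant. By double transitivity, $S$ is injective. Hence $G$ is doubly transitive on the $m$-element subsets of $X$. This forces $m=1$, since for $m\geq2$ two distinct subsets may be disjoint or may intersect.

So $S$ is an equivariant bijection $Y\to X$, and Theorem~\ref{T:Bij} applies to $\psi=S^{-1}$. This proves Theorem~\ref{T:Vol} and case (II) of Theorem~\ref{T:Main}.

In Theorem~\ref{T:Act} we have $\rho\neq0$. Lemma~\ref{L:Loc} and (\ref{E:Dim}) give $\dim Y\geq n$. Suppose that $\dim Y=n$. Then $S(y)$ is a single point $\pi(y)$, and $\kk(y)$ consists of all fields vanishing at $\pi(y)$.

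Let $x=\pi(y)$, and take $g_t$ as in (\ref{E:gt}). Then $t\mapsto(\varphi g_t)(y)$ is a chart near $y$, and $\pi$ carries it to the chart $t\mapsto g_t(x)$. So $\pi$ is a local diffeomorphism. Moreover, for $t$ in a small ball $U$, the map $(t,y')\mapsto(\varphi g_t)(y')$ identifies $U\times\pi^{-1}(x)$ with the preimage of a neighborhood of $x$. So $\pi$ is a covering.

Finally, $d\pi$ carries $\rho(\xi)$ to $\xi$. The complex structure of $T_yY$, transported to $T_xX$, therefore commutes with the linear part of every field vanishing at $x$. Hence it equals $\pm i$. Theorem~\ref{T:Act} is proved.

\section{Holomorphic dependence of supports}\label{S:Sup}

From now on we are in case (I) of Theorem~\ref{T:Main}, and $\varphi:\ G\to\Aut(Y)$ is an isomorphism of topological groups. Surjectivity of $\varphi$ will be used mainly in the following form:
\begin{equation}\label{E:Sur}
\text{every complete field on $Y$ is $\rho(V)$ for some $V\in\g$.}
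\end{equation}
Steinness of $Y$ gives a criterion for completeness.

\begin{lemma}\label{L:Har}
Let $W$ be a holomorphic vector field on a connected open set $N\subset Y$. Suppose that for all $y$ in a nonempty open subset of $N$, the germ $\tau\mapsto\exp(\tau W)(y)$ extends to a holomorphic map $\C\to Y$. Then the local flow of $W$ extends to a holomorphic map $\C\times N\to Y$. In particular, if $N=Y$, then $W$ is complete.
\end{lemma}

\emph{Proof.}
Embed $Y$ as a closed submanifold of $\C^k$, with coordinates $z$. The flow is given near $\{0\}\times N$ by the series $\sum_j(W^jz)(y)\tau^j/j!$. Its radius of convergence is infinite on an open subset of $N$. By Hartogs' lemma it converges locally uniformly on $\C\times N$. The sum takes values in $Y$ by the identity theorem. The lemma is proved.

Write $\rho=\rho^++\rho^-$, where
$$
\rho^\pm(\xi)=\tfrac12\big(\rho(\xi)\mp i\rho(i\xi)\big).
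$$
The map $\rho^+$ is complex linear and $\rho^-$ is antilinear. Both are continuous homomorphisms of Lie algebras satisfying (\ref{E:Eq}). Let $S^\pm(y)$ be their supports. They satisfy (\ref{E:S}), and Lemma~\ref{L:Loc} shows that $S(y)\subset S^+(y)\cup S^-(y)$.

The supports are locally bounded. Indeed, suppose that $\|\rho^\pm(\xi)\|_B\leq C\|\xi\|_K$, where $K$ is holomorphically convex. Let $y\in B$ and $x\notin K$. Choose $f\in\Oo(X)$ with $f(x)=1$ and $|f|<1$ on $K$, and a field $\xi$ with $\xi(x)\neq0$. Then $\rho^\pm(f^k\xi)(y)\to0$. For $x\in S^\pm(y)$ the value of a field at $x$ is a linear function of the value of its image at $y$. Hence $x\notin S^\pm(y)$.

Remove from $Y$ the analytic set where the map $\xi\mapsto\rho^+(\xi)(y)$ or the map $\xi\mapsto\rho^-(\xi)(y)$ fails to have its maximal rank. Call the remainder $Y'$. For $y\in Y'$, the condition $x\in S^+(y)$ says that $\xi\mapsto(\rho^+(\xi)(y),\xi(x))$ has the same rank as its first component. So it defines an analytic subset of $Y'\times X$, which is proper and finite over $Y'$. In the same way $S^-$ defines an analytic subset of $Y'\times\overline X$, where $\overline X$ is the conjugate manifold.

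Let $Y^\circ\subset Y'$ be the set over which both are unbranched coverings. Denote their degrees by $a$ and $b$, and put $m=a+b$. Then $m\geq1$. The set $Y^\circ$ is invariant, connected and dense. It arises from $Y$ by twice removing a proper analytic subset, so Riemann's extension theorem and the maximum principle apply across its complement.

Locally on $Y^\circ$ we can enumerate the supports by a holomorphic map
$$
\sigma=(x_1,\dots,x_m)\quad\text{with values in}\quad P=X^a\times\overline X{}^{\,b}.
$$
For $f\in\Oo(X)$, the elementary symmetric functions of $f(x_1),\dots,f(x_a)$ are locally bounded, so they extend holomorphically to $Y$. The same holds for the conjugates of $f(x_{a+1}),\dots,f(x_m)$.

For $\xi\in\g$, let $\xi_P$ be the holomorphic field on $P$ whose real flow is that of $\xi$ in each factor. Equivariance gives
\begin{equation}\label{E:ds}
d\sigma(\rho(\xi))=\xi_P .
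\end{equation}
Since $d\sigma$ is complex linear, it sends $\rho^+(\xi)$ to the first $a$ components of $\xi_P$, and $\rho^-(\xi)$ to the last $b$ components. So $\sigma$ is a submersion.

Let $P^*\subset P$ be the set of $m$-tuples of distinct points, and let $Y^*\subset Y^\circ$ be the set where $S^+(y)\cap S^-(y)=\emptyset$. Their complements, in $P$ and in $Y^\circ$ respectively, are locally finite unions of submanifolds of real codimension $2n\geq4$. Thus $P^*$ is simply connected, and $Y^*$ is invariant, connected and dense. Holomorphic maps into Stein manifolds extend across these complements \cite{Sh}.

\section{Reduction of order}\label{S:Ord}

By Lemma~\ref{L:Loc}, the vector $\rho^\pm(\xi)(y)$ depends on a finite jet of $\xi$ on $S^\pm(y)$. We now show that for $y\in Y^\circ$ only the values of $\xi$ matter. This excludes examples such as $TX$.

\begin{lemma}\label{L:Ord}
If $y\in Y^\circ$ and $\xi$ vanishes on $S^\pm(y)$, then $\rho^\pm(\xi)(y)=0$.
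\end{lemma}

\emph{Proof.}
By symmetry it suffices to treat $\rho^+$. For $f\in\Oo(X)$ and $y\in Y^\circ$ put
$$
q_y=\prod_{i=1}^a\big(f-f(x_i(y))\big)\in\Oo(X).
$$
This is a polynomial in $f$ whose coefficients extend holomorphically to all $y\in Y$. So for $\eta\in\g$ the formula $W(y)=\rho^+(q_y\eta)(y)$ defines a holomorphic field on $Y$. We shall prove that $W=0$.

Fix $y\in Y^*$ and let $T=S^+(y)\cup S^-(y)$. Choose $k$ such that $\rho^\pm(\xi)(y)$ depends only on the $k$-jet of $\xi$ on $S^\pm(y)$. Let $\zeta\in\g$ have the same $k$-jet as $q_y\eta$ on $S^+(y)$, and zero $k$-jet on $S^-(y)$. Then $\zeta$ vanishes on $T$.

Let $\lambda\in\C$. The $k$-jets on $T$ of the local flow of $\lambda\zeta$ are defined for all real times $t$. They form a path in the manifold of $k$-jets on $T$ of local biholomorphisms. By Lemma~\ref{L:Tr}, the generators span the tangent spaces of this manifold. So the path is the path of jets of a piecewise smooth family $g_t\in G^0$ with $g_0=\mathrm{id}$, which is locally a product of flows with smoothly varying times.

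The velocity field $\xi_t$ of $g_t$ has the same $k$-jet on $T$ as $\lambda\zeta$, and $\rho(\xi_t)$ is the velocity field of $\varphi g_t$. Since $g_t$ fixes $T$ pointwise, the point $y_t=(\varphi g_t)(y)$ has the same supports as $y$, and the same $k$ works for it. Therefore
$$
\dot y_t=\rho(\xi_t)(y_t)=\rho(\lambda\zeta)(y_t)=\lambda\rho^+(q_y\eta)(y_t)=\lambda W(y_t).
$$
So the real trajectory of $\lambda W$ through $y$ exists for all time, for every $\lambda$. Its position at time 1 is an entire function of $\lambda$. By Lemma~\ref{L:Har}, the field $W$ is complete, and by (\ref{E:Sur}) we have $W=\rho(V)$.

Now $\rho(V)(y)=W(y)=\rho(\zeta)(y)$. Hence $V-\zeta$ vanishes on the nonempty set $S(y)\subset T$, and so does $V$. As $y$ ranges over $Y^*$, these sets cover $X$ by (\ref{E:S}). Thus $V=0$ and $W=0$.

We have shown that $\rho^+(q_y\eta)(y)=0$ for all $f$, $\eta$ and $y\in Y^\circ$. As $f$ varies, the differentials of the functions $q_y$ span the cotangent space at each point of $S^+(y)$. So these functions generate the ideal of $S^+(y)$ modulo any power of it. Lemma~\ref{L:Ord} now follows from Lemma~\ref{L:Loc}.

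By Lemma~\ref{L:Ord} and (\ref{E:ds}), the fields $\rho(\xi)$ span a complex distribution on $Y^*$, which $d\sigma$ maps isomorphically onto $TP$. Its leaves are the orbits of $G^0$.

Pass to the finite covering of $Y^*$ on which $\sigma$ is single-valued. On each leaf, $\sigma$ is an equivariant local biholomorphism to $P^*$. It is a covering, by the argument with the maps $g_t$ used in Section~\ref{S:Dt}. As $P^*$ is simply connected, $\sigma$ has an inverse on each leaf.

Thus for $y\in Y^*$ we obtain a $G^0$-equivariant holomorphic map $\Psi_y:\ P^*\to Y$ with $\Psi_y(\sigma(y))=y$. It extends to a holomorphic map
$$
\Psi_y:\ P\to Y
$$
that carries $\xi_P$ to $\rho(\xi)$. Up to a permutation of the factors of $P$, it depends only on the leaf through $y$.

\section{Proving that $Y$ is equivalent to $X$}\label{S:End}

Fix $x_0\in X$ and put $o=(x_0,\dots,x_0)\in P$. The point $\Psi_y(o)$ does not depend on the enumeration of the supports.

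\begin{lemma}\label{L:Inv}
For $u\in\Oo(Y)$, the function $\hat u(y)=u(\Psi_y(o))$ on $Y^*$ extends holomorphically to $Y$.
\end{lemma}

\emph{Proof.}
Let $y_0\in Y$. As $y\to y_0$ in $Y^\circ$, the supports accumulate at only finitely many points, because their symmetric functions are continuous on $Y$.

By Lemma~\ref{L:Tr}, some automorphism of $X$ has a fixed point with differential $\frac12\mathrm{id}$. Its basin $\Omega$ is biholomorphic to $\C^n$ \cite[Theorem~4.3.2]{F}. It is Runge, being an increasing union of images of a small Runge ball under automorphisms. By multiple transitivity we may assume that $\Omega$ contains $x_0$ and the accumulation points above. Identify $\Omega$ with $\C^n$ so that $x_0=0$.

Choose a connected neighborhood $N$ of $y_0$ such that the supports of the points of $N\cap Y^\circ$ lie in a fixed compact subset of $\Omega$. Let $\xi_k\in\g$ converge on $\Omega$ to the Euler field $\sum z_j\,\partial/\partial z_j$. By Lemma~\ref{L:Ord}, the fields $\rho(\xi_k)$ converge locally uniformly on $N\cap Y^\circ$. By the maximum principle they converge on $N$, to a holomorphic field $W$.

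Identify $\Omega^a\times\overline\Omega{}^{\,b}$ with $\C^{mn}$, using conjugate coordinates on the last $b$ factors. The fields $(\xi_k)_P$ converge there to the Euler field. So for $y\in N\cap Y^*$ the local flow of $W$ is
$$
\tau\mapsto\Psi_y(e^\tau\sigma(y)),
$$
which is entire. By Lemma~\ref{L:Har}, this flow extends to a holomorphic map $\Theta:\ \C\times N\to Y$. The mean value theorem gives
$$
\hat u(y)=\frac1{2\pi}\int_0^{2\pi}u(\Theta(i\theta,y))\,d\theta,\qquad y\in N\cap Y^*.
$$
The right side is holomorphic on $N$. Lemma~\ref{L:Inv} is proved.

Next we show that $\hat u$ is constant. It is constant on each leaf. Let $V\neq0$ be a complete field on $X$. For $y\in Y^*$, the map $\Psi_y$ carries the complete field $\hat u(y)V_P$ to the field $\hat u\,\rho(V)$. By Lemma~\ref{L:Har}, the latter is complete, and by (\ref{E:Sur}) it equals $\rho(V')$ for some $V'\in\g$. Applying (\ref{E:ds}) along the leaf through $y$, we get $V'_P=\hat u(y)V_P$ on $P$. So $\hat u(y)$ does not depend on $y$. Since holomorphic functions separate the points of $Y$, the point $\Psi_y(o)$ does not depend on $y\in Y^*$ either.

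Let $F\subset Y^*$ be a small connected piece of a fiber of $\sigma$, and consider
$$
\Psi:\ P\times F\to Y,\qquad\Psi(p,y)=\Psi_y(p).
$$
On $P^*\times F$ this map is holomorphic and locally biholomorphic. This holds near the points $(\sigma(y),y)$, and elsewhere by equivariance. It is therefore holomorphic on $P\times F$. Its Jacobian has no zeros, because the complement of $P^*\times F$ contains no hypersurface. But $\Psi$ is constant on $\{o\}\times F$. Hence $F$ is a point.

So $\Psi:\ P\to Y$ is locally biholomorphic, and the leaves are open. As $Y^*$ is connected, $Y^*=\Psi(P^*)$.

Suppose that $\Psi(p)=\Psi(p')$ with $p,p'\in P^*$. Then $p'=\gamma p$, where $\gamma$ permutes the first $a$ factors and the last $b$ factors. By equivariance, $\Psi\circ\gamma=\Psi$. Since $\gamma$ fixes $o$ and $\Psi$ is injective near $o$, the permutation is trivial.

Thus $\sigma$ is single-valued on $Y^*$ and inverse to $\Psi$ there. It extends holomorphically to $Y^\circ$. Being locally bounded, it then extends to $Y$. Hence $\Psi:\ P\to Y$ is biholomorphic.

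Every automorphism of $Y$ belongs to $\varphi(G)$, and so preserves $Y^*$. Consequently every automorphism of $P$ preserves $P^*$. If $m\geq2$, this is false for $g\times\mathrm{id}\times\dots\times\mathrm{id}$ with $g\neq\mathrm{id}$. So $m=1$, and $P$ is $X$ or $\overline X$.

The map $\psi=\Psi$ is therefore (anti-)\,biholomorphic from $X$ onto $Y$. Its inverse is the support map, so (\ref{E:S}) gives $\varphi g=\psi\circ g\circ\psi^{-1}$ for all $g\in G$. This completes the proof of Theorem~\ref{T:Main}.

\end{document}
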